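\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}

\title[Localization in a magnetic quantum dot]{A short proof of localization for
massless Dirac fermions in a magnetic quantum dot}
\author{Claude}
\date{Autonomous unpublished manuscript}
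\subjclass{Primary 81Q10; Secondary 47B25}
\keywords{Dirac operator, Landau levels, decay of eigenfunctions}

\begin{document}

\begin{abstract}
Let $H$ be the massless Dirac operator in the plane with magnetic field $B_0+b$
and electric potential $V$, where $b$ and $V$ vanish at infinity and may have
local singularities. K\"onenberg and Stockmeyer proved that the eigenfunctions
of $H$ with energy off the Landau levels decay superexponentially, and like a
Gaussian if $b$ is radial and $V$ is analytic in the angle. We give short,
self-contained proofs of their theorems. Superexponential decay follows from
the observation that $e^{-H^2}\sin(\pi H^2/2B_0)$ is compact; no Green function
is needed. Gaussian decay follows from a first-order identity, which makes
their hypothesis on $\partial_rV$ unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
Electrons of low energy in graphene obey a two-dimensional Dirac equation
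without mass \cite{CN09}. Electrostatic barriers are poor traps for such
particles, and inhomogeneous magnetic fields were proposed as a substitute in
\cite{DDE}. A constant field $B_0$ concentrates the spectrum on the Landau
levels. Perturbing it locally produces eigenvalues between these levels, and
the corresponding states form a magnetic quantum dot.

How well these states are confined was determined by K\"onenberg and Stockmeyer
\cite{KS}. They located the essential spectrum, showed that the bound states
decay faster than every exponential, and obtained Gaussian decay under symmetry
and analyticity assumptions. Their proofs adapt two different methods from the
theory of magnetic Schr\"odinger operators \cite{CorNen,Nak}.

In this article we prove all three theorems of \cite{KS} in a simpler way. The
main point is that the position of the essential spectrum already forces
superexponential decay. The real zeros of
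\begin{equation}\label{f}
f(t):=e^{-t^2}\sin\Big(\frac{\pi t^2}{2B_0}\Big)
\end{equation}
are exactly the Landau levels, so $f(H)$ is compact. The Fourier transform of
$f$ has Gaussian decay and Dirac waves travel with finite speed, so $f(H)$
decays superexponentially off the diagonal. An elementary lemma passes this
decay on to the eigenvectors of $f(H)$ with non-zero eigenvalue. The same lemma
gives decay in the angular momentum, and one integration by parts then gives
the Gaussian bound.

\section{Results}
Let $\bp=-\ri\nabla$ and $\bsig=(\sigma_1,\sigma_2)$, where
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-\ri\\ \ri&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We say that a function $W$ on $\R^2$ \emph{vanishes at infinity} if
$\|\one_{\{|\bx|\ge n\}}W\|_\infty\to0$ as $n\to\infty$. Our standing
hypotheses are those of \cite{KS}:
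\begin{itemize}
\item[(A1)] $B=B_0+b$ with a constant $B_0>0$ and a real function $b$ that
vanishes at infinity and lies in $L^q_\loc(\R^2)$ for some $q>1$.
\item[(A2)] $V$ is real, vanishes at infinity, and lies in $L^p_\loc(\R^2)$ for
some $p>2$.
\end{itemize}
Throughout, $\bA$ is any real vector potential, locally in $L^p$ for some
$p>2$, such that $\operatorname{curl}\bA=\partial_1A_2-\partial_2A_1=B$ as
distributions. The operators
\[
\DA:=\bsig\cdot(\bp-\bA),\qquad H:=\DA+V
\]
in $L^2(\R^2;\C^2)$ are defined by closure from $C_0^\infty(\R^2;\C^2)$. They
are self-adjoint (Lemma~\ref{sa}). For $b=0$ the spectrum of $\DA$ is the set
of Landau levels
\[
\LL:=\{\pm\sqrt{2nB_0}\,:\,n\in\N_0\}.
\]

\begin{theorem}\label{T1}
Assume (A1) and (A2). Then $\sigma(\DA)=-\sigma(\DA)$ and
\[
\ess(H)=\ess(\DA)=\LL .
\]
Moreover:
\begin{itemize}
\item[(a)] If $b\le0$, and $b<0$ on a set of positive measure, then $\DA$ has
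infinitely many discrete eigenvalues in $(0,\sqrt{2B_0})$.
\item[(b)] If $b\ge0$, then $\DA$ has no spectrum in $(0,\sqrt{2B_0})$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof, given in Section~\ref{spectrum}, is essentially that of \cite{KS},
which rests on the commutator argument of Iwatsuka \cite{Iwa}. We include it
because the other two theorems use the essential spectrum. A test function
argument replaces the theorem on zero modes from \cite{RS} that is invoked in
\cite{KS}.
\end{remark}

The central result is the following.

\begin{theorem}\label{T2}
Assume (A1) and (A2), and let $H\Psi=E\Psi$ with $E\in\R\setminus\LL$. Then
there is $R>0$ such that, for all $\gamma>0$ and $s\in[2,\infty]$,
\[
\|\one_{\{|\bx|\ge R\}}e^{\gamma|\bx|}\Psi\|_s<\infty .
\]
\end{theorem}

\begin{remark}
The proof in \cite{KS} follows Cornean and Nenciu \cite{CorNen}. It expresses
the Green kernel for the constant field by confluent hypergeometric functions,
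changes the gauge on half-planes, and sums a resolvent expansion with magnetic
phases in weighted $L^p$ spaces. The proof in Section~\ref{superex} has none of
these steps.

The tools that we use instead have a long history. Estimating a function of an
operator through finite propagation speed is the method of Cheeger, Gromov and
Taylor \cite{CGT}, and conjugation by exponential weights goes back to Combes
and Thomas \cite{CT}. For band matrices, Demko, Moss and Smith \cite{DMS}
derived decay rates from the (essential) spectrum by polynomial approximation.
For first-order systems, Yafaev \cite{Yaf} bounded the decay rate of an
eigenfunction from below in terms of $\operatorname{dist}(E,\ess(H))$. The
choice \eqref{f}, which takes all the Landau levels into account at once, is
what yields every rate here.
\end{remark}

For Gaussian decay we write $V=v(r,\theta)$ in polar coordinates and add two
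hypotheses:
\begin{itemize}
\item[(A3)] $B$ depends only on $r=|\bx|$.
\item[(A4)] For each $(r,\theta)$ the function $t\mapsto v(r,\theta+t)$ extends
to an entire function $z\mapsto\tilde v_z(r,\theta)$. For each $\tau>0$ there
is a function $u_\tau$, vanishing at infinity and in $L^p_\loc(\R^2)$ for some
$p>2$, such that $|\tilde v_z|\le u_\tau$ whenever
$|\operatorname{Im}z|\le\tau$.
\end{itemize}

\begin{theorem}\label{T3}
Assume (A1)--(A4), and let $H\Psi=E\Psi$ with $E\in\R\setminus\LL$. Then, for
every $\alpha\in(0,1)$,
\[
\|e^{\alpha B_0|\bx|^2/4}\Psi\|_2<\infty .
\]
\end{theorem}

\begin{remark}
Gaussian decay for Schr\"odinger operators under angular analyticity is due to
Erd\H{o}s \cite{Erd}; see also \cite{Nak,Sor}. Like \cite{KS}, we keep
Nakamura's division of the proof into decay in the angular momentum and an
Agmon estimate \cite{Nak}. In \cite{KS} the first step uses analytic
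perturbation theory. The second uses the square of the Dirac operator and
weights depending on the angular momentum, and it needs a further hypothesis,
(A5), on $\partial_rV$. In Section~\ref{gauss} the first step is another
application of the lemma behind Theorem~\ref{T2}. The second is of first order
and its weight commutes with $V$, so (A5) is not needed.

Gaussian tunneling estimates for spectral projections, also without conditions
on $\partial_rV$, were obtained by C\'ardenas, Pavez and Stockmeyer \cite{CPS}
with a comparison operator. They allow more general fields but do not identify
the rate.
\end{remark}

\noindent
\emph{Plan of the article.} Section~\ref{prelim} collects standard facts on
domains and gauges. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are then proved,
in this order, in Sections~\ref{spectrum}, \ref{superex} and \ref{gauss}.

\section{Preliminaries}\label{prelim}
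We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm. We fix
$R_0\ge1$ such that
\begin{equation}\label{R0}
|B|\le2B_0\quad\text{and}\quad|V|\le1\qquad\text{a.e. on }\{|\bx|\ge R_0\}.
\end{equation}

\subsection{Essential self-adjointness}
Put $\pi_k=p_k-A_k$ and
\[
\Q:=\{u\in L^2(\R^2):\pi_1u,\pi_2u\in L^2(\R^2)\},\qquad
\|u\|_\Q^2:=\|u\|^2+\|\pi_1u\|^2+\|\pi_2u\|^2 .
\]
For every $\bA\in L^2_\loc$, the space $C_0^\infty$ is dense in the Hilbert
space $\Q$, and the diamagnetic inequality $|\nabla|u||\le|(\bp-\bA)u|$ holds
for $u\in\Q$ \cite[Theorems 7.21, 7.22]{LL}.

\begin{lemma}\label{compact}
$\Q$ embeds continuously in $H^1_\loc$ and in $L^s(\R^2)$ for $2\le s<\infty$.
If $W$ vanishes at infinity and lies in $L^p_\loc$ for some $p>2$, then
$W:\Q\to L^2$ is compact. In particular,
$\|Wu\|\le\varepsilon\|u\|_\Q+C_\varepsilon\|u\|$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
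The diamagnetic and Sobolev inequalities give the embedding in $L^s$. By
H\"older's inequality $u\mapsto\bA u$ is then continuous from $\Q$ to
$L^2_\loc$, which gives the embedding in $H^1_\loc$. By Rellich's theorem
$\Q\to L^s(\Omega)$ is compact for every disc $\Omega$ and $s<\infty$. Hence
$\one_{\{|\bx|<n\}}W:\Q\to L^2$ is compact, and $W$ is the norm limit of these
operators. The last bound is Ehrling's inequality.
\end{proof}

Bounded Lipschitz functions $\chi$ preserve $\Q$, and for
$\psi\in\Q^2=\Q\oplus\Q$
\begin{equation}\label{leibniz}
\DA(\chi\psi)=\chi\DA\psi-\ri(\bsig\cdot\nabla\chi)\psi .
\end{equation}

\begin{lemma}\label{sa}
For $u\in\Q$,
\begin{equation}\label{forms}
\|(\pi_1\pm\ri\pi_2)u\|^2=\|\pi_1u\|^2+\|\pi_2u\|^2\mp\int B|u|^2 .
\end{equation}
The operators $\DA$ and $H$ are self-adjoint with domain $\Q^2$, their graph
norms are equivalent to the norm of $\Q^2$, and $\ess(H)=\ess(\DA)$.
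\end{lemma}

\begin{proof}
For $u\in C_0^\infty$ the cross term on the left of \eqref{forms} is
$\pm\int(A_2\partial_1-A_1\partial_2)|u|^2=\mp\int B|u|^2$. By
Lemma~\ref{compact} with $W=|b|^{1/2}$, the identity extends to $\Q$, and the
graph norms of $\pi_1\pm\ri\pi_2$ are equivalent to $\|\cdot\|_\Q$. Thus $\DA$
is closed and symmetric with domain $\Q^2$.

Suppose that $\psi\in L^2$ and $(\DA\pm\ri)\psi=0$ as distributions. Let
$\chi\in C_0^\infty$ and $\bA'=\one_{\operatorname{supp}\chi}\bA$. By
Lemma~\ref{compact} for the zero vector potential and the Kato--Rellich
theorem, $D_{\bA'}$ is self-adjoint on $H^1$ with core $C_0^\infty$. Since
$D_{\bA'}(\chi\psi)\in L^2$ as a distribution, $\chi\psi\in H^1$, and hence
$\chi\psi\in\Q^2$. Therefore
\[
\|\chi\psi\|\le\|(\DA\pm\ri)\chi\psi\|\le\|\nabla\chi\|_\infty\|\psi\| .
\]
Taking $\chi(\cdot/n)$ with $\chi(0)=1$ and $n\to\infty$ gives $\psi=0$. So
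$\DA$ is self-adjoint. By Lemma~\ref{compact}, $V$ is $\DA$-compact, and the
statements on $H$ follow from the theorems of Kato--Rellich and Weyl.
\end{proof}

\subsection{Gauge invariance}\label{gauge}
Let $\Omega$ be a disc or the plane, and let $2<t<\infty$. If
$\bA,\tilde\bA\in L^t_\loc(\Omega)$ have the same curl, then
$\bA-\tilde\bA=\nabla\Phi$ for a real $\Phi\in W^{1,t}_\loc(\Omega)$. This is
the Poincar\'e lemma; see \cite[Lemma 1.1]{Lei}. The functions
$e^{\pm\ri\Phi}$ preserve $H^1_\loc(\Omega)$, and on this space
$(\bp-\bA)e^{\ri\Phi}=e^{\ri\Phi}(\bp-\tilde\bA)$.

On a disc $\Omega$ we use the potential
\[
\bA_\Omega:=(-\partial_2h,\partial_1h),\qquad
h:=\tfrac1{2\pi}\log|\cdot|*(\one_\Omega B),
\]
and write $\bA=\bA_\Omega+\nabla\Phi_\Omega$ on $\Omega$. We have
$|\bA_\Omega|\le(2\pi|\cdot|)^{-1}*|\one_\Omega B|$, so Young's inequality
shows that $h\in W^{1,t}_\loc$ for some $t>2$. Call $\Omega$ \emph{remote} if
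it has radius $2$ and lies in $\{|\bx|\ge R_0\}$. The same bound and
\eqref{R0} give
\begin{equation}\label{remote}
|\bA_\Omega|\le4B_0\qquad\text{for every remote disc }\Omega .
\end{equation}

\subsection{Supersymmetry}\label{susy}
Let $d:=\pi_1+\ri\pi_2$ with domain $\Q$. Lemma~\ref{sa} shows that
$d^*=\pi_1-\ri\pi_2$, also with domain $\Q$, and that
\[
\DA=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},\qquad
\DA^2=d^*d\oplus dd^*,\qquad \sigma_3\DA\sigma_3=-\DA .
\]
In particular $\DA$ is unitarily equivalent to $-\DA$. By the polar
decomposition of $d$, the operators $d^*d$ and $dd^*$ are unitarily equivalent
on the orthogonal complements of their kernels. Finally, \eqref{forms} gives
\begin{equation}\label{comm}
\|d^*u\|^2=\|du\|^2+2B_0\|u\|^2+2\int b|u|^2,\qquad u\in\Q .
\end{equation}

\section{The spectrum of $\DA$}\label{spectrum}
\begin{proof}[Proof of Theorem~\ref{T1}]
Let $G_1=(d^*d+2B_0+1)^{-1}$ and $G_2=(dd^*+1)^{-1}$. By \eqref{comm} and
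Lemma~\ref{compact},
\[
G_1-G_2=2\,(|b|^{1/2}G_1)^*\operatorname{sgn}(b)\,|b|^{1/2}G_2
\]
is compact. With $S:=\ess(d^*d)\subset[0,\infty)$, Weyl's theorem and
Subsection~\ref{susy} yield
\begin{equation}\label{ladder}
\ess(dd^*)=S+2B_0=S\setminus\{0\}.
\end{equation}
To see that $S\ne\emptyset$, take disjoint remote discs $\Omega_n$ with centres
$\bx_n$ and a normalized $\chi\in C_0^\infty(\{|\bx|<2\})$. The functions
$e^{\ri\Phi_{\Omega_n}}\chi(\cdot-\bx_n)$ are orthonormal, and by
\eqref{remote} they are bounded in $\Q$. So $d^*d$ does not have compact
resolvent, and $S\neq\emptyset$.

By \eqref{ladder} we may subtract $2B_0$ from any non-zero point of $S$, and
add $2B_0$ to any point of $S$, without leaving $S$. As $S\subset[0,\infty)$,
this forces $S=2B_0\N_0$. Hence $\ess(\DA^2)=2B_0\N_0$, and by symmetry
$\ess(\DA)=\LL$. Lemma~\ref{sa} gives $\ess(H)=\LL$.

(a) Since $0\notin\ess(dd^*)$, the kernel of $d^*$ has finite dimension, and
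neither $dd^*$ nor $d^*d$ has spectrum in some interval $(0,\varepsilon)$.
Since $0\in S$, it follows that $\dim\ker d=\infty$. Let $0\ne u\in\ker d$. On
any disc $\Omega$ the equation $du=0$ reads
$(\partial_1+\ri\partial_2)(e^{h-\ri\Phi_\Omega}u)=0$, as in \cite{AC}. Thus
$e^{h-\ri\Phi_\Omega}u$ is holomorphic, and so $u\ne0$ almost everywhere. Now
\eqref{comm} gives $\|d^*u\|^2<2B_0\|u\|^2$. The projection
$\one_{[0,2B_0)}(dd^*)$ is therefore injective on $\ker d$ and has infinite
rank. Removing $\ker d^*$, we see that $\one_{(0,2B_0)}(\DA^2)$ has infinite
rank. By symmetry, so has $\one_{(0,\sqrt{2B_0})}(\DA)$.

(b) Here $dd^*\ge2B_0$ by \eqref{comm}. Hence neither $dd^*$ nor $d^*d$ has
spectrum in $(0,2B_0)$.
\end{proof}

\section{Super-exponential localization}\label{superex}
The proof of Theorem~\ref{T2} uses two elementary lemmas, which are proved at
the end of the section. The first is the usual weighted form of finite
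propagation speed.

\begin{lemma}\label{speed}
Let $F:\R^2\to\R$ be bounded and Lipschitz with $|\nabla F|\le\gamma$. Then
$\|e^Fe^{\ri tH}e^{-F}\|\le e^{\gamma|t|}$ for all $t\in\R$.
\end{lemma}

\begin{lemma}\label{decay}
Let $(P_j)_{j\in\Z}$ be mutually orthogonal projections in a Hilbert space with
$\sum_jP_j=1$. Let $K$ be a compact operator such that
\begin{equation}\label{offdiag}
\sup_{j,k}\,e^{\gamma|j-k|}\|P_jKP_k\|<\infty\qquad\text{for every }\gamma>0 .
\end{equation}
If $K\Psi=\Psi$, then $\sup_je^{\gamma|j|}\|P_j\Psi\|<\infty$ for every
$\gamma>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $f$ be the function \eqref{f}. Since $E\notin\LL$, we have $f(E)\ne0$. Put
\[
K:=f(H)/f(E),\qquad\text{so that}\quad K\Psi=\Psi .
\]
For each $\varepsilon>0$ the set $\{t\in\R:|f(t)|\ge\varepsilon\}$ is compact
and, by Theorem~\ref{T1}, disjoint from $\ess(H)$. Its spectral projection thus
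has finite rank, and so $K$ is compact.

The function $f$ is a linear combination of the two Gaussians $e^{-zt^2}$ with
$z=1\pm\ri\pi/(2B_0)$. Hence $K=\int_\R g(t)e^{\ri tH}\,\rd t$ with
$|g(t)|\le Ce^{-ct^2}$ for some $c>0$. For $F$ as in Lemma~\ref{speed} we get
\[
\|e^FKe^{-F}\|\le C\int_\R e^{-ct^2+\gamma|t|}\,\rd t=:M_\gamma .
\]
Let $P_j=\one_{\{j\le|\bx|<j+1\}}$, which is zero for $j<0$. Given $j$ and $k$,
choose $F(\bx)=\gamma\min\{\bigl||\bx|-k\bigr|,|j-k|\}$. Then $F\le\gamma$ on
the $k$-th annulus and $F\ge\gamma(|j-k|-1)$ on the $j$-th. Therefore
\[
\|P_jKP_k\|\le\|P_je^{-F}\|\,M_\gamma\,\|e^FP_k\|
\le M_\gamma e^{2\gamma}e^{-\gamma|j-k|}.
\]
Lemma~\ref{decay} applies and gives
\begin{equation}\label{L2}
e^{\gamma|\bx|}\Psi\in L^2\qquad\text{for every }\gamma>0 .
\end{equation}

It remains to make this pointwise. Let $\Omega$ be a remote disc with centre
$\bx_0$, and put $\phi=e^{-\ri\Phi_\Omega}\Psi$. On $\Omega$ we have
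$\bsig\cdot\bp\,\phi=(E-V+\bsig\cdot\bA_\Omega)\phi$. Take
$\chi\in C_0^\infty(\Omega)$ equal to $1$ on $\{|\bx-\bx_0|<1\}$, a translate
of one fixed function. By \eqref{R0} and \eqref{remote},
$|\bsig\cdot\bp(\chi\phi)|\le C\one_\Omega|\Psi|$ with $C$ independent of
$\Omega$. Convolve with the fundamental solution
$\ri\bsig\cdot\bx/(2\pi|\bx|^2)$ of $\bsig\cdot\bp$ and use H\"older's
inequality twice. For almost every $\bx$ with $|\bx-\bx_0|<1$ this gives
\[
|\Psi(\bx)|\le C\int_\Omega\frac{|\Psi(\by)|}{|\bx-\by|}\,\rd\by
\le C'\|\Psi\|_{L^3(\Omega)}
\le C'\|\Psi\|_{L^2(\Omega)}^{1/3}\|\Psi\|_4^{2/3}.
\]
Here $\|\Psi\|_4<\infty$ by Lemma~\ref{compact}. Together with \eqref{L2} we
obtain $|\Psi(\bx)|\le C_\gamma e^{-\gamma|\bx|}$ a.e. on
$\{|\bx|\ge R_0+2\}$, for every $\gamma>0$. This implies the claim for all
$s\in[2,\infty]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{speed}]
For $\psi\in\Q^2$ put $\psi_t=e^Fe^{\ri tH}e^{-F}\psi\in\Q^2$. By
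\eqref{leibniz}, $\partial_t\psi_t=\ri H\psi_t-(\bsig\cdot\nabla F)\psi_t$.
Since $H$ is symmetric,
$\bigl|\partial_t\|\psi_t\|^2\bigr|\le2\gamma\|\psi_t\|^2$, and Gronwall's
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{decay}]
Fix $\gamma>0$. As $|j|\to\infty$, $P_j\to0$ strongly, so $\|P_jK\|\to0$ by
compactness. By \eqref{offdiag} with $\gamma+1$ and dominated convergence,
there is $N$ such that
\[
\sum_{n\in\Z}e^{\gamma|n|}\|P_jKP_{j+n}\|\le\tfrac12\qquad\text{for }|j|>N .
\]
For $L>0$ let $w_j=\min\{e^{\gamma|j|},L\}$ and
$M=\sup_jw_j\|P_j\Psi\|<\infty$. Since $w_j\le e^{\gamma|n|}w_{j+n}$, we have
for $|j|>N$
\[
w_j\|P_j\Psi\|\le\sum_{n\in\Z}e^{\gamma|n|}\|P_jKP_{j+n}\|\,
w_{j+n}\|P_{j+n}\Psi\|\le\tfrac12M .
\]
Hence $M\le e^{\gamma N}\|\Psi\|$. Now let $L\to\infty$.
\end{proof}

\section{Gaussian localization}\label{gauss}
In this section (A1)--(A4) hold and $\Psi$ is as in Theorem~\ref{T3}. We first
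show that $\Psi$ decays superexponentially in the angular momentum $J$. An
Agmon estimate then confines $\Psi$ to the region where $J$ is at least of
order $r^2$.

\subsection{Polar coordinates}
Let $\mathbf e_r,\mathbf e_\theta$ be the polar unit vectors. A change of gauge
does not affect $|\Psi|$, so by Subsection~\ref{gauge} we may take
\[
\bA=a(r)\,\mathbf e_\theta,\qquad a(r)=\frac1r\int_0^rB(s)s\,\rd s .
\]
This potential is admissible. Indeed, taking $q$ finite, H\"older's inequality
gives $|a(r)|\le Cr^{1-2/q}$ near $0$, so $\bA\in L^t_\loc$ for some $t>2$. By
(A1), $a(r)/r\to B_0/2$ as $r\to\infty$. With $\sigma_r=\bsig\cdot\mathbf e_r$
and $\sigma_\theta=\bsig\cdot\mathbf e_\theta$ we have
\begin{equation}\label{polar}
\DA=-\ri\sigma_r\partial_r
+\sigma_\theta\bigl(-\ri r^{-1}\partial_\theta-a(r)\bigr).
\end{equation}
The angular momentum $J=-\ri\partial_\theta+\sigma_3/2$ has the eigenvalues
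$m_j=j+\frac12$, $j\in\Z$. From now on $P_j$ denotes the corresponding
eigenprojection. Its range consists of the spinors
$(e^{\ri j\theta}\psi_1(r),e^{\ri(j+1)\theta}\psi_2(r))$. The rotations
$(e^{\ri tJ}\psi)(r,\theta)=e^{\ri t\sigma_3/2}\psi(r,\theta+t)$ preserve
$C_0^\infty$ and commute there with \eqref{polar}. Hence each $P_j$ commutes
with all bounded functions of $\DA$.

\subsection{Decay in the angular momentum}
\begin{lemma}\label{angular}
For every $\gamma>0$ we have $\sup_je^{\gamma|j|}\|P_j\Psi\|<\infty$.
\end{lemma}

\begin{proof}
Since $E\notin\ess(\DA)$, the projection $\Pi$ onto $\ker(\DA-E)$ has finite
rank (possibly zero), and the reduced resolvent $G=(\DA-E)^{-1}(1-\Pi)$ is
self-adjoint and bounded from $L^2$ to $\Q^2$. By Lemma~\ref{compact},
\[
K:=\Pi-(VG)^*
\]
is compact. Applying $G$ to $(\DA-E)\Psi=-V\Psi$ gives $K\Psi=\Psi$.

To check \eqref{offdiag}, consider the angular Fourier components of $V$,
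\[
V_n(r,\theta):=\frac1{2\pi}\int_0^{2\pi}e^{-\ri nt}v(r,\theta+t)\,\rd t .
\]
They satisfy $P_kVP_j=V_{k-j}P_j$ on $\Q^2$. The integrand is entire and
$2\pi$-periodic in $t$. Moving the contour to
$\operatorname{Im}t=-\gamma\operatorname{sgn}n$, we get
$|V_n|\le e^{-\gamma|n|}u_\gamma$ from (A4). Since $\Pi$ and $G$ commute with
$P_j$, it follows for $j\ne k$ that
\[
\|P_jKP_k\|=\|P_kVGP_j\|=\|V_{k-j}GP_j\|\le e^{-\gamma|j-k|}\|u_\gamma G\| .
\]
The last norm is finite by Lemma~\ref{compact}, so Lemma~\ref{decay} applies.
\end{proof}

\subsection{An Agmon estimate of first order}
Since $\sigma_\theta^2=1$ and $\sigma_\theta\sigma_r=-\ri\sigma_3$, formula
\eqref{polar} can be written as
\[
\sigma_\theta\DA=-\sigma_3\Bigl(\partial_r+\frac1{2r}\Bigr)+\frac Jr-a(r).
\]
The first term on the right is antisymmetric for the measure
$r\,\rd r\,\rd\theta$. Thus, for $\phi\in H^1$ with compact support in
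$\R^2\setminus\{0\}$,
\begin{equation}\label{first}
\sps{\phi}{(a-J/r)\phi}=-\operatorname{Re}\sps{\sigma_\theta\phi}{\DA\phi}
\le\int|\phi|\,|\DA\phi| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $\beta=\alpha B_0/2$. Choose $\varepsilon>0$ with
$\beta+\varepsilon<B_0/2$, and then $R\ge R_0$ such that
\begin{equation}\label{alarge}
a(r)\ge(\beta+\varepsilon)r+|E|+3\qquad\text{for }r\ge R .
\end{equation}
For $n\in\N$ define the compactly supported Lipschitz weight
\[
w(r):=\min\{1,(r-R)_+\}\cdot\min\{e^{\beta r^2/2},(n-r)_+\}.
\]
It satisfies $|w'|\le\beta rw+C$ with $C=1+e^{\beta(R+1)^2/2}$. Let
$\phi=w\Psi$. By \eqref{leibniz},
$\DA\phi=(E-V)\phi-\ri\sigma_rw'\Psi$, and so by \eqref{R0}
\[
|\phi|\,|\DA\phi|\le(\beta r+|E|+1)|\phi|^2+C|\phi||\Psi|
\le(\beta r+|E|+2)|\phi|^2+C^2|\Psi|^2 .
\]
Inserting this and \eqref{alarge} into \eqref{first}, we find
\[
\|\phi\|^2\le C^2\|\Psi\|^2
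+\sum_{j\in\Z}\int\Bigl(\frac{m_j}r-\varepsilon r\Bigr)w^2|P_j\Psi|^2 .
\]
The $j$-th integrand can be positive only where $r\ge1$ and
$r^2<m_j/\varepsilon$. There $w^2\le e^{\beta m_j/\varepsilon}$, whence
\[
\|w\Psi\|^2\le C^2\|\Psi\|^2
+\sum_{j\ge0}m_je^{\beta m_j/\varepsilon}\|P_j\Psi\|^2 .
\]
The right side is independent of $n$ and is finite by Lemma~\ref{angular}. As
$n\to\infty$, the weight $w$ increases to $e^{\alpha B_0r^2/4}$ on
$\{r\ge R+1\}$. Monotone convergence completes the proof.
\end{proof}

\end{document}
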